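# Diffusion in networks with rough time-dependent coefficients: unconditional convergence and sharp well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt, Dier and Kramar Fijavž proved convergence to equilibrium for diffusion in a network with Lipschitz conductivities, assuming that the ratios of conductivity to diffusivity are constant or nonincreasing. We remove these assumptions and obtain uniform convergence at an explicit exponential rate. The rate is not governed by the spectral gaps of the frozen operators. We also show that the sharp Hölder threshold for maximal regularity is $1/4$. Finally, when both families of coefficients are merely measurable, the equilibrium can depend on how they are approximated.

## 1. Introduction

Let $G$ be a finite connected simple graph of combinatorial diameter $D\ge1$, with each edge identified with $[0,1]$. Write $\partial_eu(v)$ for the derivative at the vertex $v$ pointing into the edge $e$. We study

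$$
u_t=c_e(t)u_{xx}+F\ \text{ on each edge } e,\qquad K_vu:=\sum_{e\ni v}p_{ve}(t)\,\partial_eu(t,v)=0,\qquad u(0)=u^0, \tag{P}
$$

where $u(t)$ is continuous on $G$ and $p_{ve}=\mu_e/\sum_{f\ni v}\mu_f$.

Throughout, the coefficients are measurable, the $\mu_e$ lie between fixed positive constants, and

$$0<a\le c_e\le b,\qquad p_{ve}\ge p\quad\text{for a fixed }p\in(0,\tfrac12].$$

Let $V$ be the space of continuous functions on $G$ that are $H^1$ on each edge.

### Previous results

**Long-time behaviour.** In [ADK, §5] the $\mu_e$ are locally Lipschitz and the ratios $\mu_e/c_e$ are Lipschitz. Convergence to a constant in $L^2$ is obtained if the ratios equal $1$ or are nonincreasing. If their logarithmic growth is small compared with the spectral gap, decay of the nonconstant part is obtained, but even boundedness of the solution is left open. I know of no later improvement of these results.

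**Well-posedness.** Maximal $L^2$-regularity is known in the following cases:

- $c$ is measurable and $\mu$ is Lipschitz [ADK], or more generally of bounded variation [Di];
- $c$ is continuous and $\mu\in C^\alpha$ with $\alpha>1/2$, or $\mu$ satisfies a corresponding Dini condition [AO1];
- $c=\mu$ has Sobolev regularity of order at least $1/2$, in the senses of [DZ, AO2].

For general divergence-form operators, $C^{1/2}$ is not enough [Ni]. The exponent $1/4$ occurs for Robin conditions [AM], which perturb the form at lower order, and in the trace theory for problems with continuous leading coefficients [DHP]. Measurable weights at one point of the line, with constant diffusivity, were treated probabilistically in [We].

### Notions of solution

Let $W(I)$ consist of the $u\in L^2(I;V)$ with $u_t,u_{xx}\in L^2(I\times G)$, derivatives being taken edgewise. For bounded $I$, the space $W(I)$ embeds in $C(\bar I;V)$, and $u\mapsto\partial_eu(\cdot,v)$ is bounded from $W(I)$ to $H^{1/4}(I)$ [LM, Ch. 4].

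A *strong solution* lies in $W(0,T)$ for every $T$ and satisfies (P) almost everywhere.

A *flux solution* is a continuous function that on each edge is the variational solution of the Neumann problem with data $u^0,F$ and some fluxes $\partial_eu(\cdot,v)\in L^2_{\rm loc}[0,\infty)$. These fluxes must satisfy $K_vu=0$ almost everywhere.

For smooth coefficients, $u^0\in V$ and $F\in L^2_{\rm loc}([0,\infty)\times G)$, there is a unique strong solution [ADK, Theorem 3.3]. (The proof does not use the assumption made there that all degrees are at least two.) By (4) below, the solution operator extends to $u^0\in C(G)$.

Now take smooth coefficients that obey the standing bounds and converge to $(c,\mu)$ in $L^1_{\rm loc}$. Suppose their solution operators satisfy $S_n(u^0,F)\to S(u^0,F)$ locally uniformly, for all data. We then call $S$ a *limit evolution* for $(c,\mu)$. This is the analogue of the "good solutions" of nondivergence equations. In this generality the vertex condition is encoded only through the approximation.

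### New results

Put $\gamma=p^{D+1}$, $\operatorname{osc}=\max_G-\min_G$, and $f_k=\|F\|_{L^2((k,k+1)\times G)}$.

**Theorem 1 (unconditional convergence).** Limit evolutions exist for all measurable coefficients obeying the standing bounds. Each limit evolution $S$ preserves positivity, and $u=S(u^0,F)$ has the following properties.

(i) If $F=0$, there is a constant $u_\infty$ such that, for $0\le s\le t$,

$$
\|u(t)-u_\infty\|_\infty\le\operatorname{osc}u(t)\le2\exp\Big(-\gamma\int_s^t\min_ec_e\Big)\operatorname{osc}u(s). \tag{1}
$$

(ii) There are a probability measure $\nu$ and probability densities $\rho(t,\cdot)$ on $G$, independent of the data, such that

$$\bar u(t)=\int_Gu^0\,d\nu+\int_0^t\!\!\int_GF\rho$$

satisfies

$$
\|u(t)-\bar u(t)\|_\infty\le\operatorname{osc}u(t)\le2e^{-a\gamma t}\operatorname{osc}u^0+4C_0\sum_{0\le k<t}e^{-a\gamma(t-k-1)}f_k. \tag{2}
$$

Here $C_0$ depends only on $a,b$, and $\|\rho\|_{L^2((k,k+1)\times G)}\le C_0$ for every $k$.

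Thus, if $F\in L^2((0,\infty)\times G)$, the solution converges uniformly to a constant if and only if $\int_0^t\int_GF\rho$ converges. This holds when $\sum f_k<\infty$, and the convergence is exponential when $f_k$ decays exponentially.

The arXiv version of [ADK] asserts exponential decay of the nonconstant part for forcing that is merely square integrable in time. That assertion needs a decay hypothesis on $F$. A counterexample is $c=\mu=1$ and $u=(1+t)^{-1}\phi$, with $\phi$ a nonconstant eigenfunction.

**Theorem 2 (well-posedness).** Let $u^0\in V$ and $F\in L^2_{\rm loc}$.

(a) Suppose $c$ is measurable and $\mu$ has locally finite $q$-variation for some $q<4$. Then (P) has a unique strong solution. This covers $\mu\in C^\alpha$ for every $\alpha>1/4$.

(b) Suppose $\mu$ is measurable and $c$ is locally Hölder continuous, with any positive exponent. Then (P) has a unique flux solution.

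(c) If $G$ has at least two edges, there are $\mu\in C^{1/4}$ and a smooth $u^0$ such that, for $F=0$ and every $c$, no strong solution exists on any interval $(0,T)$. In particular, (a) fails for $q=4$.

The solutions in (a) and (b) are given by a limit evolution, so Theorem 1 applies to them.

**Theorem 3 (the rate can be exponentially small in $D$).** There is $\vartheta\in(0,1)$ with the following property. For each $N\ge2$, on the path $[-N,N]$ with $c\equiv1$ and $F=0$, there are smooth periodic $\mu_e$ with values in $[1,4]$ and a strong solution such that

$$\operatorname{osc}u(t)\ge\tfrac12\exp(-8\vartheta^{N-1}t)\qquad(t\ge0).$$

In this example every frozen operator $-\mu_e(t)\partial_x^2$ has spectral gap at least $\pi^2/(2N)^2$, since $\mu_e\ge1$.

**Theorem 4 (nonuniqueness).** Let $G=[-1,0]\cup[0,1]$, with $c=\mu=1$ on the left edge. There is a measurable, periodic, two-valued function $c(t)$ such that the coefficients $c$ and $\mu=\sqrt c$ on the right edge admit two limit evolutions with different measures $\nu$.

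Hence the same initial value can reach different equilibria. No solution theory for all bounded measurable coefficients can both extend the smooth theory and be stable under $L^1_{\rm loc}$ approximation. Reflection transfers Theorems 3 and 4 to cycles, which belong to the class of graphs in [ADK].

**Sources of ideas.** The proof of Theorem 1 uses a two-point maximum principle (compare [AC]), with a barrier in the spirit of collision potentials for random walks [CTW]. Theorem 3 uses a drift effect known for random walks with time-dependent conductances [HK]. Theorem 4 is inspired by the iterated homogenization of Nadirashvili and Safonov for elliptic equations in dimension at least three [Na, Sa].

We fix a smooth cutoff $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$.

## 2. Uniform estimates for smooth coefficients

In this section the coefficients are smooth. We write $c(x)$ for $c_e(t)$ when $x\in e$.

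**Lemma 5 (comparison).**

(i) Let $w\in W(s,T)$ satisfy $w_t\le cw_{xx}$, $K_vw\ge0$ and $w(s)\le0$. Then $w\le0$. The vertex inequality is not needed at a vertex where $w\le0$ for all times.

(ii) Let $B$ be $G$ or a closed ball of radius at most $\frac12$ about a vertex. Let

$$Z(t,x,y)=u(t,x)-u(t,y)-\Psi(t,x,y),\qquad x,y\in B,$$

where $u\in W(s,T)$, and $\Psi$ is Lipschitz and edgewise smooth off the diagonal, with bounded derivatives. Suppose that, off the diagonal,

$$Z_t\le c(x)Z_{xx}+c(y)Z_{yy},$$

and that $K_vZ\ge0$ in each variable when the other is not a vertex. Suppose also that $Z\le0$ for $t=s$, for $x=y$, and when $x$ or $y$ lies on the boundary of $B$ in $G$. Then $Z\le0$.

*Proof.* For (ii), fix $y$ inside an edge, cut $B$ at $y$, and integrate by parts. Since $Z_+$ vanishes at the cut and on the boundary of $B$,

$$
\int_B\mu Z_+Z_{xx}\,dx=-\int_B\mu|\partial_xZ_+|^2dx-\sum_{v\in B}Z_+(t,v,y)\sum_{e\ni v}\mu_e\partial_eZ(t,v,y)\le0 .
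$$

The same holds in the variable $y$. Therefore

$$E(t)=\iint\frac{\mu(x)\mu(y)}{c(x)c(y)}Z_+^2\,dx\,dy$$

satisfies $E'\le CE$ and $E(s)=0$, so $E=0$. For (i), argue in the same way with $\int(\mu/c)w_+^2$. ∎

In particular, while $F=0$, the maximum of a solution is nonincreasing and its minimum is nondecreasing.

Define $\Gamma(x,y)=\min(x,y)(1-\max(x,y))$ when $x,y$ lie on the same edge, and $\Gamma=0$ otherwise. This function is continuous on $G\times G$, and $0\le\Gamma\le\frac14$.

**Lemma 6.** If $F=0$ on $(s,t)$, the second inequality in (1) holds.

*Proof.* We construct one barrier that works for all admissible weights. Put $R=p^{-D}\ge2$. For vertices $v,w$, define

$$h(v,w)=\sum_{j=1}^{d(v,w)}p^{j-D-1}\in[0,2R].$$

Let $v_e$ be the other endpoint of $e\ni v$. We claim that

$$
\sum_{e\ni v}p_{ve}\big(h(v_e,w)-h(v,w)\big)\le\begin{cases}R,&v=w,\\-1,&v\ne w.\end{cases} \tag{3}
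$$

The first case is clear. If $j=d(v,w)\ge1$, some neighbour of $v$ is closer to $w$, and it has weight at least $p$. For $j<D$ the sum is therefore at most $-p^{j-D}+(1-p)p^{j-D}=-p^{j+1-D}\le-1$. For $j=D$ no neighbour is farther from $w$, and the sum is at most $-1$.

Let $\ell_v$ be the edgewise affine function equal to $1$ at $v$ and to $0$ at all other vertices. With $A=(R+1)/p$, set

$$
\Phi_0(x,y)=\sum_{v,w}\ell_v(x)\ell_w(y)h(v,w)-A\,\Gamma(x,y)+x(1-x)+y(1-y).
$$

This function is symmetric. For $y$ inside an edge we have $K_v\Gamma(\cdot,y)\ge p\,\ell_v(y)$. Hence (3) gives

$$K_v\Phi_0(\cdot,y)\le-1+(R+1)\ell_v(y)-Ap\,\ell_v(y)+1=0.$$

The range of $\Phi_0$ lies in $[-A/4,\,2R+\frac12]$, an interval of length at most $2R/p=2/\gamma$. Thus $\Phi=1+\frac\gamma2(\Phi_0+A/4)$ satisfies $1\le\Phi\le2$, and $\Phi_{xx}=\Phi_{yy}=-\gamma$ off the diagonal. It follows that

$$\Psi=\operatorname{osc}u(s)\,\exp\Big(-\gamma\int_s^t\min_ec_e\Big)\,\Phi$$

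satisfies $\Psi_t\ge c(x)\Psi_{xx}+c(y)\Psi_{yy}$ there. Lemma 5(ii) gives $u(t,x)-u(t,y)\le\Psi$. ∎

**Lemma 7.** If $u(s)=0$, then $|u|\le C_0\|F\|_{L^2((s,s+1)\times G)}$ on $[s,s+1]\times G$, with $C_0=C_0(a,b)$.

*Proof.* Put $f(t,x)^2=\sum_e\big(F_e(t,x)^2+F_e(t,1-x)^2\big)$. On $(s,s+1)\times(0,1)$, with zero initial and Neumann data, consider

$$z_t=\max(az_{xx},bz_{xx})+f=\tfrac{a+b}2z_{xx}+\tfrac{b-a}2|z_{xx}|+f.$$

The solution of $z_t-\frac{a+b}2z_{xx}=h$ with these data satisfies $\frac{a+b}2\|z_{xx}\|_2\le\|h\|_2$. So $h\mapsto\frac{b-a}2|z_{xx}|+f$ is a contraction of $L^2$. Its fixed point gives a unique solution $z$, and $\|z\|_\infty\le C\|h\|_2\le C_0\|F\|_2$.

By uniqueness, $z$ is symmetric under $x\mapsto1-x$. Copying it onto every edge gives an element of $W$ with $K_vz=0$ and $z_t-cz_{xx}\ge|F|$. Lemma 5(i) yields $|u|\le z$. ∎

Split $F$ into the pieces $F1_{(k,k+1)}$. The solution generated by the $k$-th piece vanishes before time $k$ and is bounded by $C_0f_k$ at all times. Consequently

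$$
\|u(t)\|_\infty\le\|u^0\|_\infty+C_0\sum_{0\le k<t}f_k. \tag{4}
$$

Applying Lemma 6 to the $k$-th piece from time $k+1$ on also gives the second inequality in (2).

**Lemma 8 (compactness).** Every sequence of smooth coefficients obeying the standing bounds has a subsequence along which $S_n(u^0,F)$ converges locally uniformly for all data.

*Proof.* By (4), Arzelà–Ascoli and a diagonal argument, it suffices to prove equicontinuity for a dense class of data. Take $F$ bounded, and $u^0\in V$ edgewise $C^2$ with zero derivatives at the vertices.

Lemma 5(i) gives $|u(t)-u^0|\le(b\|u^0_{xx}\|_\infty+\|F\|_\infty)t$, hence equicontinuity at $t=0$. Inside an edge, equicontinuity follows from interior estimates for the heat equation after the time change $t\mapsto\int_0^tc_e$.

Fix a vertex $v$ and $r\le\frac12$. Let $\Omega(r,t)$ be the oscillation of $u(t)$ on the ball of radius $r$ about $v$. Define $\tau$ by $4e^{-a\tau}=p/8$, and let $\Omega^*$ be the supremum of $\Omega(r,\cdot)$ on $[s,s+\tau r^2]$. In the coordinates $\xi=d(x,v)/r$ and $\eta=d(y,v)/r$, put

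$$
\Psi=\Omega^*\Big[1-p(1-\xi)(1-\eta)-\Gamma(\xi,\eta)+e^{-a(t-s)/r^2}(4-\xi^2-\eta^2)\Big]+2(t-s)\|F\|_\infty ,
$$

where again $\Gamma=0$ for points on different edges.

We have $\Psi\ge0$ everywhere, and $\Psi\ge\Omega^*$ if $t=s$, $\xi=1$ or $\eta=1$. Also $K_v\Psi\le0$ in each variable, and $\Psi_t-c(x)\Psi_{xx}-c(y)\Psi_{yy}\ge2\|F\|_\infty$ off the diagonal. Lemma 5(ii), evaluated for $\xi,\eta\le\frac12$, gives

$$\Omega(r/2,s+\tau r^2)\le(1-p/8)\,\Omega^*+2\tau r^2\|F\|_\infty.$$

By iteration, $\Omega(r,t)\to0$ as $r\to0$, uniformly in $n$ and locally uniformly in $t>0$. Together with equicontinuity at a nearby interior point, this gives equicontinuity at $(t,v)$. ∎

## 3. Proof of Theorem 1

Mollification preserves the standing bounds, including the linear inequalities $\mu_e\ge p\sum_{f\ni v}\mu_f$. So limit evolutions exist by Lemma 8.

Every limit evolution inherits the following from the smooth case:

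- linearity and positivity;
- estimate (4), and the second inequalities in (1) and (2);
- causality: $u|_{[0,t]}$ depends on $F$ only through $F|_{(0,t)}$;
- monotonicity of the maximum and minimum while $F=0$.

If $F$ has bounded support in time, $u(t)$ therefore converges to a constant $\Lambda(u^0,F)$. The functional $\Lambda$ is linear and positive, and $|\Lambda(u^0,F)|\le\|u^0\|_\infty+C_0\sum f_k$. The Riesz representation theorems give

$$\Lambda(u^0,F)=\int u^0\,d\nu+\iint F\rho,$$

with $\nu,\rho\ge0$ and the stated bound on $\rho$. Spatially constant data have the solution $u^0+\int_0^tF$. Hence $\nu(G)=1$, and $\int_G\rho(t,\cdot)=1$ for almost every $t$.

For general $F$, causality and monotonicity give

$$\bar u(t)=\Lambda(u^0,F1_{(0,t)})\in[\min u(t),\max u(t)].$$

This proves the first inequalities in (1) and (2). ∎

## 4. Proof of Theorem 2

Write $\mathrm{Var}_q(m;I)=\sup\big(\sum_i|m(t_{i+1})-m(t_i)|^q\big)^{1/q}$, the supremum being over finite increasing sequences in $I$. Put

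$$J_m(s)=\int_{\mathbb R}\frac{|m(t)-m(s)|^2}{|t-s|^{3/2}}\,dt.$$

The squared $H^{1/4}(\mathbb R)$ seminorm of a function $h$ is $\int J_h$. We shall use the identity

$$
m(t)h(t)-m(s)h(s)=m(t)\big(h(t)-h(s)\big)+\big(m(t)-m(s)\big)h(s). \tag{5}
$$

The next lemma is a multiplier estimate of Hirschman's type.

**Lemma 9.** For $2<q<4$,

$$\|mh\|_{H^{1/4}(\mathbb R)}\le C_q\big(\|m\|_\infty+\mathrm{Var}_q(m;\mathbb R)\big)\|h\|_{H^{1/4}(\mathbb R)}.$$

*Proof.* Normalize $\mathrm{Var}_q(m;\mathbb R)=1$. Let $\sigma$ be the Stieltjes measure of $t\mapsto\mathrm{Var}_q(m;(-\infty,t])^q$, and put $\mathcal M(s)=\sup_{r>0}\sigma([s-r,s+r])/r$. Then $|m(t)-m(s)|^q\le\min(1,|t-s|\mathcal M(s))$. Since $2/q>1/2$,

$$J_m(s)\le2\int_0^\infty\min(1,r\mathcal M(s))^{2/q}r^{-3/2}\,dr=C_q\mathcal M(s)^{1/2}.$$

The weak $(1,1)$ maximal inequality gives $\|J_m\|_{L^{2,\infty}}\le C_q$. By Hölder's inequality in Lorentz spaces and the embedding $H^{1/4}(\mathbb R)\subset L^{4,2}(\mathbb R)$ [Pe], we get $\int J_mh^2\le C_q\|h\|_{H^{1/4}}^2$. Now apply (5). ∎

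### Part (a)

We may assume $2<q<4$. Let $I=(s,s')$ have length at most $1$, with $\mathrm{Var}_q(\mu_e;I)\le\eta$ for all $e$. Let $\bar\mu$ be the value of $\mu$ at a point of $I$, and set

$$\|u\|_I=\sup_I\|u(t)\|_V+\|u_t\|_{L^2(I\times G)}+\|u_{xx}\|_{L^2(I\times G)}.$$

Constants in the following local estimate depend only on $G$, $q$ and the standing bounds.

Suppose $w\in W(I)$ satisfies the Kirchhoff conditions with the constant weights $\bar\mu$. Then

$$\frac12\frac d{dt}\int_G\bar\mu\,w_x^2=-\int_G\bar\mu\,w_tw_{xx}.$$

Substituting $w_t=cw_{xx}+(w_t-cw_{xx})$ and using Young's inequality gives

$$
\|w\|_I\le C\big(\|w(s)\|_V+\|w_t-cw_{xx}\|_{L^2(I\times G)}\big). \tag{6}
$$

Let $u$ be a strong solution. Continue $u|_I$ to $(s,s+1)$ by the homogeneous equation with $c=\mu=1$. By (6) and the trace theorem, its fluxes on $I$ have extensions with $H^{1/4}(\mathbb R)$ norm at most $C\|u\|_I$. By Lemma 9, the functions

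$$h_v=1_I\sum_{e\ni v}(\bar\mu_e-\mu_e)\partial_eu(\cdot,v)=1_I\sum_{e\ni v}\bar\mu_e\partial_eu(\cdot,v)$$

satisfy $\|h_v\|_{H^{1/4}(\mathbb R)}\le C\eta\|u\|_I$.

For each $v$, choose an edge $e\ni v$, with $x$ measured from $v$. Define $z_v$ on $e$ by its Fourier transform in time,

$$\hat z_v(\xi,x)=\bar\mu_e^{-1}\,\hat h_v(\xi)\,x\,\chi(x)\,e^{-x(1+\xi^2)^{1/4}},$$

and set $z_v=0$ elsewhere. The sum $z=\sum_vz_v$ vanishes at the vertices and satisfies $\sum_{e\ni v}\bar\mu_e\partial_ez(\cdot,v)=h_v$. Plancherel's theorem gives $\|z\|_I\le C\sum_v\|h_v\|_{H^{1/4}}$. Applying (6) to $u-z$, we obtain

$$\|u\|_I\le C\big(\|u(s)\|_V+\|F\|_{L^2(I\times G)}\big)+C\eta\|u\|_I .$$

Fix $\eta$ so that the last term can be absorbed.

Cut $[0,T]$ where the increasing function $t+\eta^{-q}\sum_e\mathrm{Var}_q(\mu_e;[0,t])^q$ reaches or jumps over an integer. The resulting open intervals are of the kind just considered, and their number is bounded in terms of $T$ and the variations. Therefore

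$$
\|u\|_{(0,T)}\le C_T\big(\|u^0\|_V+\|F\|_{L^2((0,T)\times G)}\big). \tag{7}
$$

This proves uniqueness.

Mollified conductivities have uniformly bounded $q$-variation on $[0,T]$, so the corresponding solutions satisfy (7) uniformly. Along a subsequence, the solutions converge weakly in $W(0,T)$, their fluxes converge weakly in $L^2(0,T)$, and the coefficients converge boundedly almost everywhere. The limit is thus a strong solution. By Lemma 8 it is given by a limit evolution. ∎

### Part (b)

Work on $[0,T]$, where $c\in C^\beta$ with $0<\beta<1$. Let $y$ be the strong solution with the same $c$ and the same data, but with $\mu\equiv1$. Given a flux solution $u$, put $z=u-y$ and $\varphi_{ve}=-\partial_ez(\cdot,v)$.

On an edge $e=\{v,w\}$, the Neumann heat kernel gives

$$
z(t,v)=\int_0^tc_e(r)\big[k_0(\sigma)\varphi_{ve}(r)+k_1(\sigma)\varphi_{we}(r)\big]\,dr,\qquad\sigma=\int_r^tc_e .
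$$

By the method of images, $k_0(\sigma)-(\pi\sigma)^{-1/2}$ and $k_1(\sigma)$ are smooth on $[0,\infty)$ and vanish at $0$.

Apply the Abel operator $\mathcal Ag(t)=\int_0^t(\pi(t-r))^{-1/2}g(r)\,dr$. The smooth terms produce kernels that vanish on the diagonal and have bounded $t$-derivatives. The singular term produces the kernel

$$L(t,r)=\frac{c_e(r)}\pi\int_0^1\frac{\bar c_e(r,r+\theta(t-r))^{-1/2}}{\sqrt{\theta(1-\theta)}}\,d\theta,$$

where $\bar c_e(r,s)$ is the mean of $c_e$ on $[r,s]$. Since $|\partial_s\bar c_e(r,s)|\le C(s-r)^{\beta-1}$, we have $|\partial_tL|\le C(t-r)^{\beta-1}$. Also $L(r,r)=\sqrt{c_e(r)}$.

Thus $\psi_v=\frac d{dt}\mathcal Az(\cdot,v)$, which does not depend on $e$, satisfies

$$\big|\psi_v(t)-\sqrt{c_e(t)}\,\varphi_{ve}(t)\big|\le C\int_0^t(t-r)^{\beta-1}|\varphi(r)|\,dr .$$

The Kirchhoff condition reads $\sum_ep_{ve}\varphi_{ve}=K_vy$. Since $\sum_ep_{ve}c_e^{-1/2}\ge b^{-1/2}$, we can eliminate $\psi_v$ to get

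$$|\varphi(t)|\le C\sum_v|K_vy(t)|+C\int_0^t(t-r)^{\beta-1}|\varphi(r)|\,dr.$$

Multiply by $e^{-\lambda t}$ with $\lambda$ large and use Young's convolution inequality. This yields

$$\|\varphi\|_{L^2(0,T)}\le C\sum_v\|K_vy\|_{L^2(0,T)}.$$

For zero data $y=0$, so uniqueness follows.

For mollified coefficients, this estimate and (7), applied to $y$, bound the fluxes uniformly in $L^2(0,T)$. The edgewise energy estimate then bounds the solutions in $L^2(0,T;V)$. Take weak limits along a subsequence from Lemma 8. The limit is a flux solution given by a limit evolution. ∎

### Part (c)

On one edge $e_1$ take the conductivity

$$m(t)=10+\sum_{k\ge0}2^{-k/4}\cos(2^kt),$$

a positive Weierstrass function of class $C^{1/4}$. On all other edges take conductivity $1$.

We claim that $J_m(s)=\infty$ for every $s$. Choose a Schwartz function $\phi$ such that $\int\phi(r)e^{i\xi r}dr$ is supported in $\xi\in(\frac12,2)$ and equals $1$ at $\xi=1$. With $d(r)=m(s+r)-m(s)$, the Cauchy–Schwarz inequality gives

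$$
\tfrac12\,2^{-k/4}=\Big|\int d(r)\,2^k\phi(2^kr)\,dr\Big|\le C2^{-k/4}\Big(\int\frac{d(r)^2}{|r|^{3/2}}|\phi(2^kr)|\,dr\Big)^{1/2}.
$$

If $J_m(s)$ were finite, the last integral would tend to $0$ by dominated convergence. This proves the claim. Since $m$ is bounded, the integral defining $J_m(s)$ diverges on every neighbourhood of $s$.

Let $u^0\ge0$ be smooth, nonzero and supported inside $e_1$. Suppose $u$ is a strong solution on $(0,T)$. At either endpoint $v$ of $e_1$, the flux $h=\partial_{e_1}u(\cdot,v)$ lies in $H^{1/4}(0,T)$. By the Kirchhoff condition, so does $mh$. Identity (5) and the claim force $h=0$.

Thus $u$ solves the homogeneous Neumann problem on $e_1$, so it is strictly positive on the closed edge for $t>0$. On the remaining graph it solves (P) with constant weights and zero data, so it vanishes there by (6). This contradicts continuity. ∎

## 5. Proof of Theorem 3

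For a $1$-periodic function $m$, put

$$\beta(\tau)=\frac{m(\tau+1/3)}{m(\tau)+m(\tau+1/3)}.$$

If $m$ takes the values $1,2,4$ on consecutive thirds of the period, the mean of $\beta$ is $\frac13(\frac23+\frac23+\frac15)=\frac{23}{45}$. By approximation, fix a smooth $m$ with values in $[1,4]$ for which the mean $\bar\beta$ exceeds $\frac12$. Put $\vartheta=(1-\bar\beta)/\bar\beta<1$.

Give the edge $[j-1,j]$ and its mirror image the conductivity $m(\omega t+j/3)$. Define a continuous function $\phi$ on $[0,N]$ by $\phi(0)=0$ and

$$\phi'=\vartheta^{j-1}\ \text{ on }(j-1,j)\text{ for }j<N,\qquad\phi'=\vartheta^{N-1}(N-x)\ \text{ on }(N-1,N).$$

For $1\le j<N$ we have $K_j\phi=\vartheta^{j-1}\big(\beta\vartheta-(1-\beta)\big)$, with $\beta$ evaluated at $\omega t+j/3$. This has mean zero. Hence

$$K_j\phi=\sum_{k\ne0}\alpha_{jk}e^{2\pi ik\omega t},$$

with rapidly decreasing coefficients independent of $\omega$. Let $\zeta_k=(2\pi ik\omega)^{1/2}$, with positive real part, and define the real functions

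$$z_j(t,x)=\chi(|x-j|)\sum_{k\ne0}\frac{\alpha_{jk}}{\zeta_k}\,e^{2\pi ik\omega t-\zeta_k|x-j|}.$$

Then $K_jz_j=-K_j\phi$. Both $z_j$ and its edgewise residual $(\partial_t-\partial_x^2)z_j$ tend uniformly to $0$ as $\omega\to\infty$.

For large $\omega$, the function $w=\phi+\sum_jz_j$ therefore has these properties:

- it satisfies the vertex conditions at $1,\dots,N$;
- $w=x$ on $[0,\frac12]$;
- $w\ge\frac14$ and $w_t-w_{xx}\le2\vartheta^{N-1}$ on $[\frac12,N]$.

So $\exp(-8\vartheta^{N-1}t)\,w$ is a subsolution on $[0,N]$ that vanishes at $0$.

Let $u^0$ be the odd extension of $w(0,\cdot)$. The solution $u$ is odd by uniqueness, so $u(t,0)=0$. Lemma 5(i) on $[0,N]$ gives $u(t,1)\ge\frac14\exp(-8\vartheta^{N-1}t)$. Since $u(t,-1)=-u(t,1)$, the theorem follows. ∎

## 6. Proof of Theorem 4

Put $a=e^{-3\pi}$ and $b=e^{3\pi}$. We construct smooth diffusivities $c_n$ converging to a function with values in $\{a,b\}$. The two sequences of conductivities will be $M_\pm(c_n)$, where $M_+$ and $M_-$ agree at $a$ and $b$.

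For a smooth function $c$ on $\mathbb R$ lying between positive constants, and a bounded Lipschitz function $g$, define

$$
N_cg(t)=\frac1{2\sqrt\pi}\int_0^\infty\big(g(t)-g(t-r)\big)\,c(t-r)\Big(\int_{t-r}^tc\Big)^{-3/2}dr. \tag{8}
$$

This is the Marchaud half-derivative of $g$ with respect to the clock $\int c$. Changing to that clock gives the following standard facts.

- If $c$ and $g$ are smooth and $2\pi$-periodic, then $cN_cg$ has mean zero.
- For constant $c$, we have $N_c=c^{-1/2}N_1$. Also $N_1e^{ijt}=(ij)^{1/2}e^{ijt}$, so $N_1$ is invertible on smooth periodic functions of mean zero.
- For $g\in C_c^\infty(\mathbb R)$, let $E_cg$ be the bounded solution of $w_t=cw_{xx}$ on $x>0$ that has boundary value $g$ and vanishes at early times. Then $\partial_xE_cg(t,0)=-N_cg(t)$, $|E_cg|\le\|g\|_\infty$ and $|\partial_xE_cg|\le C\|g\|_\infty/x$, with $C$ absolute.

For $g\in C_c^\infty$, integration by parts in (8) also gives

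$$
N_cg(t)=\frac1{\sqrt\pi}\int_0^\infty g'(t-r)\Big(\int_{t-r}^tc\Big)^{-1/2}dr. \tag{9}
$$

In particular $N_cg$ is smooth.

### Step 1. Two profiles

Let $\varphi(r)=\eta(1+\cos(r/3))$ and $M_\pm(c)=\sqrt c\,e^{\pm\varphi(\log c)}$. Then $M_\pm(c)=\sqrt c$ for $c\in\{a,b\}$, and $M_\pm(1)=e^{\pm2\eta}$. Define

$$Q[M]=M''-\frac{2M'(M'-M/c)}{M+\sqrt c}.$$

With $r=\log c$, direct differentiation gives

$$
\pm\frac{c^2Q[M_\pm]}{M_\pm}=\varphi''+\Big(\frac14-\varphi'^2\Big)\tanh\frac\varphi2=\eta\Big(\frac18+\frac{\cos(r/3)}{72}\Big)+O(\eta^3).
$$

Fix $\eta>0$ so small that $\pm Q[M_\pm]>0$ on $[a,b]$.

### Step 2. A cell inequality

We claim that there are $\delta_0\in(0,a/2)$ and smooth functions $U_\pm(c,\delta,\tau)$, $2\pi$-periodic in $\tau$, with the following property. For numbers $c\in[a,b]$ and $\delta\in[0,\delta_0]$, put $\kappa(\tau)=c+\delta\cos\tau$ and

$$R_\pm=M_\pm(\kappa)(1-N_\kappa U_\pm)-M_\pm(c)-N_1U_\pm,$$

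where the operators act in $\tau$. Then

$$
|N_\kappa U_\pm|\le\tfrac12,\qquad\pm R_\pm\ge0. \tag{10}
$$

Drop the sign, write $M,M'$ for the values at $c$, and try $U=\delta U_1+\delta^2U_2$. Differentiation under the integral in (8) shows that $R$ is smooth in $(c,\delta,\tau)$.

The coefficient of $\delta$ in $R$ is $M'\cos\tau-(1+M/\sqrt c)N_1U_1$. Choose $U_1$ so that it vanishes. Then

$$N_\kappa U=\frac{\delta M'\cos\tau}{M+\sqrt c}+O(\delta^2).$$

The coefficient of $\delta^2$ in $R$ is a smooth periodic function determined by $U_1$, minus $(1+M/\sqrt c)N_1U_2$. Choose $U_2$ so that this coefficient does not depend on $\tau$.

To find its value, take the mean $\langle\cdot\rangle$ in $\tau$. Since $\langle\kappa N_\kappa U\rangle=\langle N_1U\rangle=0$,

$$
\langle R\rangle=\langle M(\kappa)\rangle-M-\Big\langle\Big(M(\kappa)-\frac Mc\kappa\Big)N_\kappa U\Big\rangle
=\delta^2\Big[\frac{M''}4-\frac{(M'-M/c)M'}{2(M+\sqrt c)}\Big]+O(\delta^3).
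$$

Thus $R=\frac14\delta^2Q[M]+O(\delta^3)$, uniformly in $c$ and $\tau$. Step 1 gives (10) for small $\delta_0$.

### Step 3. Iteration

Put $k=\pi/2$, $P_\pm=e^{\mp\eta}$ and $\sigma(c)=(c-a)(b-c)/(b-a)^2$. Fix $T,\varepsilon>0$, to be specified in Step 5.

We construct smooth $2\pi$-periodic functions $c_n$ with values in $[a,b]$, and functions $g_n^\pm\in C_c^\infty(\mathbb R)$. Writing $s_n(t)=\int_0^tc_n$, define

$$
y_n^\pm=kP_\pm e^{-k^2s_n}-N_{c_n}g_n^\pm,\qquad
d_n^\pm=M_\pm(c_n)\,y_n^\pm-ke^{-k^2t}-N_1g_n^\pm .
$$

We require that

$$
\|g_n^\pm\|_\infty<\varepsilon,\qquad s_n(T)>T/2,\qquad y_n^\pm>0\ \text{ and }\ \pm d_n^\pm>0\ \text{ on }[0,T]. \tag{11}
$$

These conditions hold for $c_0=1$ and $g_0^\pm=0$.

Given stage $n$, let $\delta(t)=\delta_0\sigma(c_n(t))$. Take $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,T]$, and put

$$H^\pm(t,\tau)=\zeta(t)\,y_n^\pm(t)\,U_\pm(c_n(t),\delta(t),\tau).$$

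For a large integer $\omega$, define

$$c_{n+1}(t)=c_n(t)+\delta(t)\cos\omega t,\qquad g_{n+1}^\pm(t)=g_n^\pm(t)+\omega^{-1/2}H^\pm(t,\omega t).$$

Since $\sigma(c)\le\min(c-a,b-c)$, the values of $c_{n+1}$ lie in $[a,b]$.

Let $\omega\to\infty$, and omit the signs. Uniformly on $[0,T]$ we have $s_{n+1}\to s_n$. By (9) and dominated convergence, also $N_{c_{n+1}}g_n\to N_{c_n}g_n$ uniformly there. Moreover, with $\kappa(\tau)=c_n(t)+\delta(t)\cos\tau$,

$$N_{c_{n+1}}(g_{n+1}-g_n)(t)-\big(N_\kappa H(t,\cdot)\big)(\omega t)\to0\quad\text{uniformly on }[0,T].$$

To see this, replace $r$ by $r/\omega$ in (8). The first term becomes

$$
\frac1{2\sqrt\pi}\int_0^\infty\frac{\big[H(t,\omega t)-H(t-\frac r\omega,\omega t-r)\big]\,c_{n+1}(t-\frac r\omega)}{\big(\int_0^rc_{n+1}(t-\frac{r'}\omega)\,dr'\big)^{3/2}}\,dr.
$$

This integrand and that of the second term are bounded by $C\min(r,1)r^{-3/2}$, with $C$ independent of $\omega$. For each fixed $r$, their difference tends to $0$ uniformly in $t$. The same argument applies to $N_1$.

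Consequently, uniformly on $[0,T]$,

$$
y_{n+1}^\pm=y_n^\pm(1-N_\kappa U_\pm)+o(1),\qquad d_{n+1}^\pm=d_n^\pm+y_n^\pm R_\pm+o(1),
$$

with the cell functions evaluated at $(c_n(t),\delta(t),\omega t)$. By (10), the conditions (11) persist for both signs for all large $\omega$.

### Step 4. Convergence of the coefficients

Work in $L^2(0,2\pi)$, and write $\Delta_n=c_{n+1}-c_n$. By the Riemann–Lebesgue lemma, we may take $\omega$ at each stage so large that also

$$|(\Delta_n,c_j)|\le2^{-n}\quad(j\le n),\qquad\|\Delta_n\|^2\ge\tfrac12\delta_0^2\|\sigma(c_n)\|^2-2^{-n}.$$

For $l>n$, the first inequality gives

$$0\le\|c_l-c_n\|^2\le\|c_l\|^2-\|c_n\|^2+2^{2-n}.$$

So the bounded sequence $\|c_n\|^2$ converges, and $(c_n)$ is Cauchy. Call its limit $c$. The second inequality gives $\sigma(c)=0$, that is, $c\in\{a,b\}$ almost everywhere.

Both sequences $(c_n,M_\pm(c_n))$ therefore converge to $(c,\sqrt c)$ in $L^1_{\rm loc}$, within fixed positive bounds. Use them on the right edge. By Lemma 8, along a subsequence their solution operators $S_n^\pm$ converge to limit evolutions $S^\pm$. Let $\nu^\pm$ be the associated measures.

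### Step 5. The measures differ

Define

$$
w_n^\pm(t,x)=\begin{cases}e^{-k^2t}\sin kx+\chi(-x)\,E_1g_n^\pm(t,-x),&x\le0,\\[2pt]
P_\pm e^{-k^2s_n(t)}\sin kx+\chi(x)\,E_{c_n}g_n^\pm(t,x),&x\ge0.\end{cases}
$$

These functions are continuous and satisfy the Neumann conditions at $x=-1$ and $x=1$. Their Kirchhoff sum $\sum_e\mu_e\partial_ew_n^\pm$ at $0$ is exactly $d_n^\pm$. They solve the equations on the edges up to an error of size at most $C_1\varepsilon$, caused by the cutoff, where $C_1$ depends only on $b$ and $\chi$.

Let $f^\pm$ equal $\sin kx$ on the left edge and $P_\pm\sin kx$ on the right edge. Put $u_n^\pm=S_n^\pm(f^\pm,0)$. By (11) and Lemma 5(i),

$$\pm(u_n^\pm-w_n^\pm)\ge-\varepsilon(1+C_1t)\qquad(0\le t\le T).$$

Hence $\pm u_n^\pm\ge-\varepsilon'$ at time $T$, and so at all later times, where

$$\varepsilon'=e^{\eta-k^2T/2}+\varepsilon(2+C_1T).$$

Letting $n\to\infty$ and then $t\to\infty$, we obtain $\pm\int f^\pm d\nu^\pm\ge-\varepsilon'$.

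Suppose that $\nu^+=\nu^-=\nu$. Let $A$ and $B$ be the integrals of $|\sin kx|$ against $\nu$ over the left and right edges. Then

$$e^{-\eta}B-A\ge-\varepsilon',\qquad e^\eta B-A\le\varepsilon'.$$

It follows that $B\le\varepsilon'/\sinh\eta$ and $A\le B+\varepsilon'$. Thus

$$
A+B\le\varepsilon'(1+2/\sinh\eta). \tag{12}
$$

On the other hand, consider

$$Y(t,x)=\frac ab+\Big(1-\frac ab-\cos\pi x\Big)e^{-b\pi^2t}.$$

It has zero derivative at all three vertices, and $Y_t\le cY_{xx}$ for every $c\in[a,b]$. It is therefore a subsolution for all our approximating problems, with initial value $1-\cos\pi x$ and limit $a/b$. Hence

$$A+B\ge\int\sin^2kx\,d\nu=\frac12\int(1-\cos\pi x)\,d\nu\ge\frac a{2b}.$$

The constants $a,b,\eta,C_1$ do not depend on $T$ or $\varepsilon$. Choose $T$ large and then $\varepsilon$ small, so that the right side of (12) is less than $a/(2b)$. This is a contradiction, so $\nu^+\ne\nu^-$. ∎
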